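# A short proof that finite proper maps between products of hyperbolic Riemann surfaces split

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janardhanan proved that a finite proper holomorphic map between two products of $n$ hyperbolic domains in compact Riemann surfaces is a product of one-variable maps, up to a permutation of the factors. We give a one-page proof using only covering spaces, the Schwarz–Pick lemma, the maximum principle and the identity theorem. It makes no distinction between compact, punctured and other factors. It also applies to all hyperbolic Riemann surfaces, including those of infinite genus.

## 1. Introduction

Manifolds are connected throughout. A Riemann surface is *hyperbolic* if its universal cover is the unit disc $\mathbb D$. By uniformization, this is the same as Kobayashi hyperbolicity. A map is *proper* if preimages of compact sets are compact, and *finite* if its fibres are finite.

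**Theorem 1.** *Let $X_1,\dots,X_n,Y_1,\dots,Y_n$ be hyperbolic Riemann surfaces, and let*
$$F=(F_1,\dots,F_n):X_1\times\dots\times X_n\to Y_1\times\dots\times Y_n$$
*be a finite proper holomorphic map. Then there is a permutation $\tau$ of $\{1,\dots,n\}$ such that each $F_j(z_1,\dots,z_n)$ depends only on $z_{\tau(j)}$.*

### Previous work

Remmert and Stein [RS, Satz 12] proved this for products of two bounded plane domains. Their argument, which uses the theorems of Montel and Radó, extends to any number of factors [N, pp. 71–78].

Janardhanan [J] proved Theorem 1 when each $X_j$ and $Y_j$ is an open subset of a compact Riemann surface. That is the best previous version, and we know of no other proof of it. The proof divides the factors into two classes.

- Compact and finitely punctured factors are treated with Kobayashi's big Picard theorem and Imayoshi's extension [I] of the de Franchis finiteness theorem.
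- The remaining factors are treated by the Remmert–Stein argument in charts at boundary points. This requires Radó's theorem and a version of Montel's theorem derived from tautness.

The two parts are then combined using Remmert's proper mapping theorem and Sard's theorem.

Later work treats products of smoothly bounded pseudoconvex domains [CV], finiteness of the set of dominant maps from products of surfaces of finite type [DJ], and maps onto symmetric products [BBDJ].

### What is new

Our proof uses none of the theorems of Imayoshi, de Franchis, Picard, Kobayashi, Montel, Radó, Remmert or Sard, and it has no case distinction. It also proves the following stronger statement at no extra cost.

**Theorem 2.** *Let $X_1,\dots,X_n$ be complex manifolds, let $Y_1,\dots,Y_m$ be hyperbolic Riemann surfaces, and let $F:\prod_i X_i\to\prod_j Y_j$ be holomorphic. Suppose that for some point $x\in\prod_iX_i$, each of the $n$ maps*
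$$X_i\ni z\longmapsto F(x_1,\dots,x_{i-1},z,x_{i+1},\dots,x_n)$$
*is proper and nonconstant. Then there is an injection $\sigma:\{1,\dots,n\}\to\{1,\dots,m\}$ such that each $F_{\sigma(i)}$ is a nonconstant function of $z_i$ alone.*

Thus no factor has to embed in a compact surface. The source factors need not be hyperbolic or one-dimensional, and properness is needed on only $n$ slices.

We keep one idea of Remmert and Stein: multiply together quantities that measure how the components depend on the other variables, and show that the product vanishes. The new step is to form this product on the pull-back of the universal cover of the target to a slice. There it is a globally defined holomorphic function that tends to zero at infinity, so the maximum principle applies.

## 2. Two elementary facts

Let $B$ be the open unit ball of some $\mathbb C^d$.

**Lifting.** Let $\pi:E\to Y$ be a holomorphic covering map, let $M$ be a complex manifold, and let $\Phi:M\times B\to Y$ be holomorphic. Then every continuous lift of $\Phi(\cdot,0)$ to $E$ extends to a holomorphic lift of $\Phi$.

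Indeed, the inclusion $M\times\{0\}\subset M\times B$ induces an isomorphism of fundamental groups. The lifting criterion and uniqueness of lifts [H, Propositions 1.33 and 1.34] therefore give a continuous extension. It is holomorphic because $\pi$ is locally biholomorphic.

**The Schwarz estimate.** Every holomorphic $u:B\to\mathbb D$ satisfies
$$|u(b)-u(0)|\le C_b\,\bigl(1-|u(0)|^2\bigr),\qquad C_b:=\frac{\|b\|}{1-\|b\|}.\tag{1}$$

To see this, put $c=u(0)$. The Schwarz–Pick lemma on the complex line through $0$ and $b$ gives
$$|u(b)-c|\le\|b\|\,|1-\bar c\,u(b)|\le\|b\|\,\bigl(1-|c|^2+|u(b)-c|\bigr),$$
and (1) follows by rearranging.

## 3. The proof

**Lemma.** *Let $A$ and $B$ be complex manifolds, let $Y=Y_1\times\dots\times Y_m$ be a product of hyperbolic Riemann surfaces, and let $F:A\times B\to Y$ be holomorphic. Suppose that $f=F(\cdot,b_0)$ is proper and nonconstant for some $b_0\in B$. Then there is an index $j$ such that $f_j$ is nonconstant and $F_j(a,b)=f_j(a)$ for all $(a,b)$.*

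*Proof.* Discard the factors $Y_j$ for which $f_j$ is constant. This leaves $f$ proper, so we may assume that every $f_j$ is nonconstant. By the identity theorem, we may also replace $B$ by a coordinate unit ball centred at $b_0=0$.

*Step 1: lift $f$ to a proper map into the polydisc.* Let $\pi:\mathbb D^m\to Y$ be the product of the universal covering maps $\pi_j:\mathbb D\to Y_j$. Let $M$ be a connected component of the closed set
$$\{(a,w)\in A\times\mathbb D^m: f(a)=\pi(w)\},$$
and let $\alpha:M\to A$ and $g:M\to\mathbb D^m$ be the projections.

As a component of the pull-back of the covering $\pi$, the map $\alpha$ is a surjective covering. It makes $M$ a complex manifold. Since $\pi\circ g=f\circ\alpha$, the map $g$ is holomorphic and nonconstant. Hence **$M$ is noncompact**, by the maximum principle.

Moreover, **$g$ is proper**: if $K\subset\mathbb D^m$ is compact, then $g^{-1}(K)$ is a closed subset of the compact set $f^{-1}(\pi(K))\times K$.

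*Step 2: apply the maximum principle.* By the lifting fact, there is a holomorphic map $G:M\times B\to\mathbb D^m$ with
$$\pi(G(p,b))=F(\alpha(p),b),\qquad G(p,0)=g(p).$$
Define a holomorphic function on $M\times B$ by
$$H(p,b)=\prod_{j=1}^m\bigl(G_j(p,b)-g_j(p)\bigr).$$
Applying (1) to each $G_j(p,\cdot)$ gives
$$|H(p,b)|\le C_b^{\,m}\prod_{j=1}^m\bigl(1-|g_j(p)|^2\bigr).\tag{2}$$

For each $\varepsilon>0$, the set $\{w\in\mathbb D^m:\prod_j(1-|w_j|^2)\ge\varepsilon\}$ is compact, and so is its preimage under $g$. Thus (2) shows that, for fixed $b$, the function $H(\cdot,b)$ tends to $0$ at infinity in $M$. Its modulus therefore attains a maximum, so the function is constant. Since $M$ is noncompact, the constant is $0$.

Hence $H\equiv0$ on the connected manifold $M\times B$. By the identity theorem, one of its factors vanishes identically, say $G_j(p,b)\equiv g_j(p)$. Applying $\pi_j$ gives $F_j(\alpha(p),b)\equiv f_j(\alpha(p))$. Since $\alpha$ is surjective, the lemma follows. $\square$

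*Proof of Theorem 2.* The case $n=1$ is trivial. For $n\ge 2$ and each $i$, apply the Lemma with $A=X_i$, $B=\prod_{k\ne i}X_k$ and $b_0=(x_k)_{k\neq i}$. It gives an index $\sigma(i)$ such that $F_{\sigma(i)}$ is a nonconstant function of $z_i$ alone. Such a function cannot also be a function of $z_k$ alone for some $k\ne i$. So $\sigma$ is injective. $\square$

*Proof of Theorem 1.* The restriction of $F$ to a coordinate slice is proper because the slice is closed, and it is nonconstant because $F$ is finite. Theorem 2 applies with $m=n$. The injection $\sigma$ is then a permutation, and we take $\tau=\sigma^{-1}$. $\square$

## 4. Remarks

Nothing in this section is needed for the proofs above.

**The choice of covering.** Lifting to universal covers is a standard way to prove rigidity of holomorphic maps; see [I] and [DJ]. The argument in [DJ] lifts to the universal cover of the *source*, and then uses groups of divergence type and Fatou–Riesz boundary theory. Such a lift need not be proper. For example, a proper map from an annulus onto $\mathbb D$ lifts to a map with infinite fibres.

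The pull-back covering in Step 1 always preserves properness. It is also noncompact even when $A$ and $Y$ are compact, which is why compact factors need no separate treatment. The only boundary that appears in the proof is that of the polydisc.

**The hypotheses of Theorem 2.** If $X_i$ is noncompact, a proper map on $X_i$ is automatically nonconstant. In general none of the hypotheses can be omitted. The first two examples below are from [J], the second as a special case.

- For a compact hyperbolic surface $X$, the self-map $(z,w)\mapsto(z,z)$ of $X^2$ is proper, but it is constant on the slices in one direction.
- The automorphism $(z,w)\mapsto(z,z+w)$ of $\mathbb D\times\mathbb C$ does not split. Here one target factor is not hyperbolic.
- The injective self-map $(z,w)\mapsto(z,(z+w)/2)$ of $\mathbb D^2$ does not split. It is not proper on the slices $\{z\}\times\mathbb D$.

When $m>n$, the remaining $m-n$ components can be arbitrary, since appending components to a proper map leaves it proper.

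**Ball quotients.** *The Lemma and Theorem 2 remain true if each $Y_j$ is a complex manifold whose universal cover is a unit ball $\mathbb B^{d_j}$.*

To see this, let $u:B\to\mathbb B^{d_j}$ be holomorphic and put $c=u(0)$. Applying (1) to the scalar function $\langle u,c\rangle$ gives
$$|\langle u(b)-c,c\rangle|\le C_b(1-\|c\|^4)\le 2C_b(1-\|c\|^2).$$
Hence
$$\|u(b)-c\|^2=\|u(b)\|^2-\|c\|^2-2\operatorname{Re}\langle u(b)-c,c\rangle\le(1+4C_b)(1-\|c\|^2).$$

Construct $M$, $g$ and $G$ as before, with $\prod_j\mathbb B^{d_j}$ in place of $\mathbb D^m$. Suppose that no $G_j-g_j$ vanishes identically. Choose a coordinate of each that is not identically zero, and let $H$ be the product of these coordinates. Then $H\not\equiv0$, while
$$|H(p,b)|^2\le(1+4C_b)^m\prod_{j=1}^m\bigl(1-\|g_j(p)\|^2\bigr).$$
As in Step 2, this bound forces $H\equiv0$, a contradiction. This proves the Lemma for these targets, and Theorem 2 follows from it as before.

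## References

[BBDJ] G. Bharali, I. Biswas, D. Divakaran and J. Janardhanan, *Proper holomorphic mappings onto symmetric products of a Riemann surface*, arXiv:1802.08231.

[CV] D. Chakrabarti and K. Verma, *Condition R and proper holomorphic maps between equidimensional product domains*, arXiv:1204.0265.

[DJ] D. Divakaran and J. Janardhanan, *Finiteness theorems for holomorphic mappings from products of hyperbolic Riemann surfaces*, Internat. J. Math. 28 (2017); arXiv:1701.05692.

[H] A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.

[I] Y. Imayoshi, *Generalizations of de Franchis theorem*, Duke Math. J. 50 (1983), 393–408.

[J] J. Janardhanan, *Proper holomorphic mappings between hyperbolic product manifolds*, Internat. J. Math. 25 (2014), no. 4; arXiv:1105.2648.

[N] R. Narasimhan, *Several Complex Variables*, University of Chicago Press, 1971.

[RS] R. Remmert and K. Stein, *Eigentliche holomorphe Abbildungen*, Math. Z. 73 (1960), 159–189.
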